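\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mydef}{Definition}
\newtheorem{mylemma}{Lemma}
\newtheorem{mytheorem}{Theorem}

\newcommand{\MLS}{\textnormal{\textsf{MLS}}\xspace}
\newcommand{\MLSC}{\ensuremath{\mathsf{MLS}{\times}}\xspace}
\newcommand{\MLSU}{\ensuremath{\mathsf{MLS}{\otimes}}\xspace}
\newcommand{\MLSCp}{\ensuremath{\mathsf{MLS}{\times}^{+}}\xspace}
\newcommand{\MLSUp}{\ensuremath{\mathsf{MLS}{\otimes}^{+}}\xspace}
\newcommand{\BSTC}{\ensuremath{\mathsf{BST}{\times}}\xspace}
\newcommand{\BSTU}{\ensuremath{\mathsf{BST}{\otimes}}\xspace}
\newcommand{\NEXP}{\textnormal{\textsf{NEXPTIME}}\xspace}
\newcommand{\Fin}{\mathrm{Finite}}
\newcommand{\Pow}{\mathrm{pow}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\val}{\operatorname{val}}
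\newcommand{\up}{\operatorname{up}}
\newcommand{\md}{\operatorname{mid}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Lft}{\mathit{Left}}
\newcommand{\Rgt}{\mathit{Right}}
\newcommand{\Cel}{\mathit{Cell}}
\newcommand{\Fil}{\mathit{Fill}}

\title{The satisfiability problem for multilevel syllogistic\\ with the Cartesian product operator\\ is \textsf{NEXPTIME}-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the decision problem for \MLSC, the extension of multilevel syllogistic with the Cartesian product, which has been open since the 1980s. Its ordinary, finite, and hereditarily finite satisfiability problems are \NEXP-complete. This remains true after adding the singleton operator, the finiteness predicate, and cardinality bounds written in binary. The same results hold for the unordered Cartesian product.

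We also show that the result cannot be extended to the power set, to unary union, or to the two products together. Each of these makes all three problems undecidable, even in the absence of membership.
\end{abstract}

\section*{Introduction}

Multilevel syllogistic (\MLS) is the quantifier-free language of sets with $\cup$, $\cap$, $\setminus$, $=$, and $\in$. Its decision procedure \cite{FOS80} was the starting point of computable set theory. Many of its extensions are decidable, among them the one with power set, singleton, and finiteness \cite{COU02,CU14}.

In the mid 1980s Cantone asked whether the extension \MLSC of \MLS with the Cartesian product is decidable (see \cite{CU24}). Here $s\times t$ consists of the Kuratowski pairs $(a,b)=\{\{a\},\{a,b\}\}$ with $a\in s$ and $b\in t$. There were reasons to expect a negative answer, since Hilbert's tenth problem can be encoded once cardinality comparison is available \cite{CCP90,COP20}. The question also arises for \MLSU, which has instead the unordered product $s\otimes t=\{\{a,b\}\mid a\in s,\ b\in t\}$.

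Cantone and Ursino \cite{CU24} proved that the membership-free fragment \BSTU of \MLSU is in \NEXP, and conjectured that decidability extends to \MLSC. They have recently shown that \BSTU and its ordered counterpart \BSTC, taken separately, are \NEXP-complete \cite{CU26}. Membership is excluded there too. With membership, the ordered product is known to be decidable in a sorted setting \cite{MFR25}, where a set and its members have different sorts. Decidability of \MLSU is claimed in the preprint \cite{Pre19}, although the later paper \cite{CU24} lists membership as future work. We make no use of that claim.

\smallskip

We prove the conjecture, with the optimal complexity class. Let \MLSCp be \MLSC enriched with the atoms $x=\{y\}$, $\Fin(x)$, and $|x|\le k$, where $k$ is a binary numeral. Define \MLSUp likewise. Our results are the following.
\begin{itemize}[label=--]
\item Ordinary, finite, and hereditarily finite satisfiability are \NEXP-complete for \MLSC and \MLSCp (Theorems~\ref{th:ordinary} and~\ref{th:finite}), and for \MLSU and \MLSUp (Theorem~\ref{th:unordered}).
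\item All three problems are undecidable for the extension of \BSTC with any one of the operators $\otimes$, $\Pow$ (power set), and $\bigcup$ (unary union) (Theorem~\ref{th:undec}).
\end{itemize}
The lower bounds in the first item come from \cite{CU26}; the upper bounds are proved here from scratch. The earlier undecidability results for unquantified languages with a product that we know of use cardinality comparison or a device that expresses it, such as disjoint unary union \cite{CCP90,CU17,COP20}.

Membership brings two difficulties. First, it can force a set to be a singleton, so one can no longer assume that every Venn region has elements to spare. Second, it gives access to the members of a Kuratowski pair. These may be pairs in their turn, and the resulting dependencies have unbounded depth.

Our certificates are modelled on the $\otimes$-graphs and fulfilling maps of \cite{CU24}. The first difficulty is familiar from set constraints with negative constraints, which are \NEXP-complete \cite{CP94,Ste94}. We meet it by shortening paths over least representatives of types, an idea due to Charatonik and Pacholski \cite{CP94}. For the second, we show that the pairs whose members matter form structures of small width, which can be shortened as well. The undecidability proof finds the dyadic tiling of the hyperbolic plane inside iterated Kuratowski pairs. The simulation of machines on such tilings goes back to Robinson \cite{Rob78}.

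\smallskip

Section~\ref{se:fragment} presents the language and some facts on pairs. Section~\ref{se:ordinary} solves the ordinary satisfiability problem, and Section~\ref{se:finite} the finite ones. Section~\ref{se:unordered} treats the unordered product. Section~\ref{se:undec} contains the undecidability results, and Section~\ref{se:concl} some questions.

\section{The fragment \MLSCp}\label{se:fragment}

The formulae of \MLSCp are the propositional combinations of the atoms
\begin{gather*}
x=y\cup z,\quad x=y\cap z,\quad x=y\setminus z,\quad x=y\times z,\quad x\subseteq y,\quad x=y,\quad x\in y,\\
x=\{y\},\quad \Fin(x),\quad |x|\le k .
\end{gather*}
Omitting the second line gives \MLSC, and omitting $x\in y$ as well gives \BSTC. Compound set terms are abbreviations, to be removed by means of fresh variables.

\subsection{Semantics and normalization}

A \textsc{set assignment} $M$ maps variables to sets of the von Neumann universe, and all symbols have their standard meaning. A model $M$ is (\textsc{hereditarily}) \textsc{finite} if every $Mx$ is. We write $\rk$ for rank.

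A \textsc{normalized conjunction} is a conjunction of literals of the forms
\[
x=y\cup z,\quad x=y\setminus z,\quad x=y\times z,\quad x\in y,\quad |x|\le k,\quad |x|\ge k,\quad \Fin(x),\quad \neg\Fin(x).
\]
Each of the three satisfiability problems reduces to normalized conjunctions in nondeterministic polynomial time. We guess the truth values of the atoms and observe that:
\begin{itemize}[label=--,itemsep=0pt]
\item $y\cap z=y\setminus(y\setminus z)$;
\item inclusions, equalities, and their negations are cardinality bounds on differences;
\item $x=\{y\}$ means $y\in x\wedge|x|\le1$, and $x\notin y$ means $|\{x\}\cap y|\le0$.
\end{itemize}
The fresh variables denote set terms, so (hereditary) finiteness is preserved.

From now on $\Phi$ is a normalized conjunction of length $\ell$, with a set $V$ of $n$ variables. We let $K=2^{O(\ell)}$ be an integer that is at least $3$ and exceeds all numerals in $\Phi$.

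\subsection{Kuratowski pairs}

A set is \textsc{short} if it has one or two members. A \textsc{pair} is a set of the form $(a,b)$, and $a,b$ are its \textsc{components}. Every other set is a \textsc{prime}. Pairs and their members are short, and $\bigcup(a,b)=\{a,b\}$.

Let $\unlhd$ be the reflexive and transitive closure of ``is a component of'', and put $\dn X=\{a\mid a\unlhd b\text{ for some }b\in X\}$. By foundation and K\"onig's lemma, $\dn X$ is finite when $X$ is. Primes have \textsc{height} $0$, and the height of a pair is one more than the largest height of its components.

For a set $S$ of short sets, $\cl(S)$ is the least superset of $S$ that contains the members of each of its pairs. A doubleton in $\cl(S)$ is \textsc{irregular} if it is a prime, or a pair $(a,b)$ with $(b,a)\in\cl(S)$. The other doubletons in $\cl(S)$ are \textsc{regular}.

\begin{mylemma}\label{le:closure}
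Let $S$ consist of at most $k$ short sets, and let $E=\cl(S)$. Then $E$ is finite, $|(\bigcup E)\setminus E|\le3k$, and $E$ has at most $3k$ irregular doubletons. Each singleton is a member of at most $k$ regular doubletons.
\end{mylemma}

\begin{proof}
The \emph{thread} of a short set $v$ is the sequence $v_0=v$, $v_{i+1}=\bigcup v_i$, stopped at its first prime $v_m$. For $i<m$ we have $v_i=\{\{a_i\},v_{i+1}\}$, where $a_i\in v_{i+1}$ is the first component of $v_i$. If $i<m-1$, then $a_i$ is $\{a_{i+1}\}$ or $v_{i+2}$.

Thus $\cl(\{v\})$ consists of the $v_i$, the $\{a_i\}$, and, if $m>0$, the thread of $\{a_{m-1}\}$, which is made of singletons. Only the last elements of these two threads can have members outside $\cl(\{v\})$, and they have at most three members in all. This proves the first two claims.

Every doubleton of $E$ lies on the thread of an element of $S$, so at most $k$ of them are primes. If $(a,b)\ne(b,a)$ are both in $E$, two threads merge at $\{a,b\}$, and this happens at most $k$ times. Hence there are at most $3k$ irregular doubletons.

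Finally, $a_{i+1}\in a_i$ for $i<m-1$, so the $a_i$ are distinct. A given singleton is therefore a member of at most one doubleton pair on each thread.
\end{proof}

\section{The ordinary satisfiability problem for \MLSCp}\label{se:ordinary}

\subsection{$\times$-graphs and fulfillment}

\begin{mydef}\rm
A \textsc{$\times$-graph} $\GG$ consists of a finite set $\PP$ of \textsc{places}, a map $\delta\colon\PP\times\PP\to\PP$, and two disjoint sets of places outside the range of $\delta$, the \textsc{simple} and the \textsc{infinite sources}. Its size is $|\PP|$.

The \textsc{trees} of $\GG$ are generated as follows. There is one \textsc{leaf} at each simple source, and there are denumerably many leaves at each infinite source. If $t$ is a tree at $p$ and $u$ is a tree at $q$, then $[t,u]$ is a \textsc{compound} tree at $\delta(p,q)$. The graph is \textsc{accessible} if there is a tree at every place.
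\end{mydef}

For $X\subseteq\PP$, let $L(X)$ be the set of trees at places in $X$, and let $\#X=|L(X)|$. A place is \textsc{rigid} if it has exactly one tree, and we then identify it with that tree. Subtrees of rigid trees are rigid.

\begin{mydef}\label{def:fulfil}\rm
Let $\GG$ be an accessible $\times$-graph, equipped with:
\begin{itemize}[label=--,itemsep=0pt]
\item maps $\FF\colon V\to\Pow(\PP)$ and $\lambda\colon\PP\to\{0,\dots,n\}$, and a map $\nu$ from $V$ to rigid places;
\item disjoint sets $E$ and $O$ of rigid places;
\item an injective map $\ext$ from $E$ to short sets of rigid places.
\end{itemize}
A set $X$ of places \textsc{codes} $(a,b)$ if $X=\{s,v\}$ for some $s,v\in E$ with $\ext(s)=\{a\}$ and $\ext(v)=\{a,b\}$. It is \textsc{safe} if $X\cap O\neq\emptyset$, or if $X\subseteq E$ and $X$ codes nothing.

We say that $\GG$ \textsc{fulfills} $\Phi$ if these data can be chosen so that the following hold.
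\begin{enumerate}[leftmargin=3em,itemsep=1pt]
\item[(a$_1$)] $\FF(x)=\FF(y)\star\FF(z)$ for each conjunct $x=y\star z$ with $\star\in\{\cup,\setminus\}$.
\item[(a$_2$)] For each conjunct $x=y\times z$, the set $\FF(x)$ contains no source and $\delta^{-1}[\FF(x)]=\FF(y)\times\FF(z)$.
\item[(a$_3$)] $\nu(x)\in\FF(y)$ for each conjunct $x\in y$.
\item[(a$_4$)] The cardinality and finiteness conjuncts hold with $\#\FF(x)$ in place of $|x|$.
\item[(b$_1$)] $\nu(x)=\nu(y)$ if and only if $\FF(x)=\FF(y)$.
\item[(b$_2$)] If $\nu(x)\in E$, then $\ext(\nu(x))=\FF(x)$. Otherwise $\nu(x)$ is a source and $\#\FF(x)\notin\{1,2\}$.
\item[(c$_1$)] If $e=[a,b]\in E$, then $\ext(e)$ codes $(a,b)$.
\item[(c$_2$)] If $e\in E$ is a source, then $\ext(e)$ is safe.
\item[(c$_3$)] If $[a,b]\in O$, then one of the sets $\{a\}$ and $\{a,b\}$ is safe and differs from $\ext(e)$ for every source $e\in E$.
\item[(d$_1$)] $\lambda(p),\lambda(q)\le\lambda(\delta(p,q))$ for all $p,q$; $\lambda(p)\le\lambda(e)$ for $p\in\ext(e)$; and $\lambda(p)<\lambda(\nu(x))$ for $p\in\FF(x)$.
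\item[(d$_2$)] The relation ``$a$ is an immediate subtree of $e$, or $a\in\ext(e)$'' on rigid places is acyclic.
\end{enumerate}
\end{mydef}

Trees will denote sets, and compound trees will denote pairs. The tree $\nu(x)$ denotes the value of $x$, and $L(\FF(x))$ lists its members. The members of $e\in E$ are given explicitly by $\ext(e)$. A place in $O$ is certified \emph{not} to denote a short set of denoted sets. Conditions (c) prevent a leaf and a compound tree from denoting the same set, and conditions (d) ensure foundation.

\subsection{From a model to a small $\times$-graph}

Throughout this subsection $M$ is a model of $\Phi$.

\subsubsection{Roots and types}\label{se:roots}

Put $D=\cl(\{Mx\mid Mx\text{ is short}\})$ and $R_0=(\bigcup D)\setminus D$, so that $|R_0|\le3n$. Let $T$ be the least class that contains the primes of $D$ and every pair whose members are all in $T$. Then $D\subseteq T$, all elements of $T$ are short, and the members of a pair in $T$ are in $T$.

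For each $w\in R_0\setminus T$, choose a maximal sequence $w=w_0,\dots,w_r$ in which $w_{i+1}$ is a component of $w_i$ and $w_{i+1}\notin T\cup R_0$. Call $w_r$ a \emph{terminal}; its components, if any, lie in $T\cup R_0$. Let $O$ be the set of all elements of these sequences.

Let $S$ consist of the short sets $Mx$, the elements of $R_0\cap T$, and those components of terminals that lie in $T$. Then $|S|\le7n$. Put $E=\cl(S)$. We have $D\subseteq E\subseteq T$, so $E$ has the same primes as $D$. It follows that
\begin{equation}\label{eq:EO}
E\cap O=\emptyset,\qquad \textstyle\bigcup E\subseteq E\cup R_0,\qquad R_0\subseteq E\cup O .
\end{equation}
In particular, the components of a pair in $E$ lie in $E\cup R_0$.

Let $R_1$ consist of:
\begin{itemize}[label=--,itemsep=0pt]
\item the sets $Mx$, the elements of $R_0\cup S$, and the terminals with their components;
\item $\min(|Mx|,K)$ members of each $Mx$, and one member of each nonempty $Mx\setminus My$.
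\end{itemize}
The set
\[
B=\dn\bigl(R_1\cup E\cup\textstyle\bigcup\{Mx\mid Mx\text{ is finite}\}\bigr)
\]
is finite and includes $O$. For any set $e$, put $\lambda(e)=|\{x\in V\mid\rk Mx\le\rk e\}|$. The \emph{profile} of $e$ consists of $\lambda(e)$ and $\{x\in V\mid e\in Mx\}$.

Next we choose witnesses for the infinite values. Let $V_1$ be the set of those $x$ for which there are $e_x\in Mx$ and a prime $a_x\unlhd e_x$ outside $B$, and fix such $e_x$ and $a_x$. Let $V_2$ consist of the remaining variables with $Mx$ infinite.

For $x\in V_2$, the infinite set $\dn Mx$ has finitely many elements of each height. By K\"onig's lemma it contains a sequence $r_x^0,r_x^1,\dots$ in which $r_x^h$ has height $h$ and is a component of $r_x^{h+1}$. The \emph{pattern} at $h$ records the profiles of the $r_x^h$ $(x\in V_2)$ and the equalities among them. Choose $h$ whose pattern recurs infinitely often, and which exceeds the heights of the elements of $B$ and of the $e_x$ with $x\in V_1$. For $x\in V_2$, put $a_x=r_x^h$ and pick $e_x\in Mx$ with $a_x\unlhd e_x$. Then choose $h'>h$ with the same pattern and exceeding the heights of all the $e_x$, and put $z_x=r_x^{h'}$.

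The set $R$ of \textsc{roots} consists of $R_1$ and all the $a_x$, $e_x$, $z_x$. The finite set $C_0=\dn R\cup E$ is closed under components. By the choice of $h'$, no $z_x$ is a component of an element of $C_0$.

The \textsc{type} of a set $e$ records its profile, which of $B$, $E$, $O$ contain it, and the set $\{x\in V_1\cup V_2\mid a_x\unlhd e\}$. In addition, each root is given a type of its own. Both $|R|$ and the number $\tau$ of types are $2^{O(\ell)}$. We write $a\sim b$ if $a$ and $b$ have the same type, and $a\preccurlyeq b$ if moreover $\rk a\le\rk b$.

\subsubsection{Wirings}

There is no bound on $|C_0|$. We shrink $C_0$ by giving its pairs new components.

\begin{mydef}\rm
A \textsc{wiring} consists of a set $C$ with $R\subseteq C\subseteq C_0$ and an injective map $\rho$ from the pairs in $C$ to $C\times C$, such that $\rho((a,b))=(a',b')$ implies $a'\preccurlyeq a$ and $b'\preccurlyeq b$. The components of $\rho(e)$ are the \textsc{new components} of $e$.
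\end{mydef}

\begin{mylemma}\label{le:wiring}
There is a wiring $(C,\rho)$ with $E\subseteq C$, $\rho$ the identity on the pairs of $E$, and $|C\setminus E|\le3(|R|+\tau)(\tau+1)$.
\end{mylemma}

\begin{proof}
For each type met by $C_0$, choose an element of $C_0$ of that type and of least rank. Let $F$ consist of these elements and the roots. Consider the wirings with $F\cup E\subseteq C$ that are the identity on the pairs of $E$. The identity on $C_0$ is one of them.

Call the elements of $C\setminus(F\cup E)$ \emph{loose}. Draw an arc from each pair of $C$ to each of its loose new components, with two arcs if these coincide. No arc leaves $E$. Take a wiring with $|C|$ least and, subject to this, with fewest arcs.

We claim that every loose $a$ receives an arc from an element of out-degree one. It receives some arc, since otherwise it could be deleted. Say $\rho(e)=(a,b)$, the other order being symmetric. If $b$ is not loose, we are done. Otherwise let $b^*\in F$ be the chosen element of the type of $b$. If $(a,b^*)$ were not in the range of $\rho$, redefining $\rho(e)=(a,b^*)$ would save an arc. So $(a,b^*)=\rho(e')$ for some $e'$, which has out-degree one.

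Let $m$ be the number of loose elements. Of the at most $m+|F|$ elements of $C\setminus E$, at least $m$ have out-degree one. So there are at most $m+2|F|$ arcs, and at most $2|F|$ loose elements have in-degree two or more. Call the other loose elements \emph{plain}. At most $3|F|$ elements of $C\setminus E$ are not plain.

The only arc into a plain element comes from its \emph{parent}, which has larger rank and out-degree one. Hence the plain elements split into at most $3|F|$ chains $b_1,\dots,b_g$, where $b_{i+1}$ is the parent of $b_i$ and the parent $b_{g+1}$ of $b_g$ is not plain.

Suppose that $b_i\sim b_j$ with $i<j\le g$. Delete $b_{i+1},\dots,b_j$, and replace $b_j$ by $b_i$ in $\rho(b_{j+1})$. The map stays injective, because $b_i$ was a new component of $b_{i+1}$ only. This gives a smaller wiring, a contradiction. So $g\le\tau$, and the bound follows.
\end{proof}

It remains to shrink $E$, where the membership relation must be respected too. In the next lemma, ``codes'' refers to $E\cap C$ and $\ext$.

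\begin{mylemma}\label{le:layers}
There are a wiring $(C,\rho)$ with $|C|=2^{O(\ell^2)}$ and an injective map $\ext\colon E\cap C\to\Pow(C)$ such that, for every $e\in E\cap C$:
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item there is a bijection $u\mapsto u'$ from $e$ onto $\ext(e)$ with $u'\preccurlyeq u$, and $\ext(e)=e$ if $e$ is a root;
\item if $e$ is a pair, then $\ext(e)$ codes $\rho(e)$; if $e$ is a prime and $e\subseteq E$, then $\ext(e)$ codes nothing.
\end{enumerate}
\end{mylemma}

\begin{proof}
The wiring $(C,\rho)$ of Lemma~\ref{le:wiring}, with $\ext(e)=e$, satisfies everything but the size bound. Put $k=7n$.

\emph{Layers.} View the regular doubletons of $E$ as the edges of an undirected graph on $E\cup R_0$. Each edge joins a singleton to a doubleton that includes it. A doubleton $\{a,b\}$ lies on at most one edge, as the only pairs containing it are $(a,b)$ and $(b,a)$. A singleton lies on at most $k$ edges, by Lemma~\ref{le:closure}. So the connected components, which we call \emph{layers}, are stars with at most $k+1$ vertices.

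\emph{Mark} the roots, the irregular doubletons and their members, and the new components of the pairs in $C\setminus E$. A layer is marked if it contains a marked element. The number $\mu$ of marked layers is $2^{O(\ell)}$. Draw an arc $\Lambda\to\Lambda'$ if some element of $\Lambda\cap E$ has a member in $\Lambda'$. Every layer has out-degree at most $2(k+1)$.

An unmarked layer consists of singletons and regular doubletons in $E\setminus S$. Each of these has all its members in one layer, and adjacent ones share a member. So the layer has out-degree one. Each of its elements is a member of a pair in $E$, so its in-degree is positive. An unmarked doubleton lies on an edge, since the members of irregular doubletons are marked. Hence an unmarked layer contains exactly one singleton, its \emph{centre}, which has least rank in the layer. The rank of the centre decreases strictly along arcs between unmarked layers.

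Counting arcs, at most $2(k+1)\mu$ unmarked layers have in-degree two or more. Call the other unmarked layers \emph{plain}. They split into maximal paths $\Lambda_m\to\dots\to\Lambda_0$. Each path is entered by an arc from a layer that is not plain, so there are at most $4(k+1)\mu$ paths. It suffices to shorten each of them to length $2^{O(\ell^2)}$.

\emph{The structure of a path.} For $j<m$, the elements of $E$ with a member in $\Lambda_j$ are exactly those of $\Lambda_{j+1}$. Components are members of members, and no pair outside $E$ has a new component in a plain layer. So, for $j<m-1$, only pairs in $\Lambda_{j+2}$ have a new component in $\Lambda_j$.

The doubletons of $\Lambda_{j+1}$ are exactly the edges of the star $\Lambda_j$. We can therefore write $\Lambda_j=\{e_{j,0},\dots,e_{j,t}\}$, with centre $e_{j,0}$ and $t\le k$ independent of $j$, so that for $j\ge1$
\[
e_{j,0}=\{e_{j-1,\iota_j}\},\qquad e_{j,r}=\{e_{j-1,0},e_{j-1,r}\}\quad(1\le r\le t),
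\]
for suitable indices $\iota_j$. Put $\iota_0=0$. For each $r$, the rank of $e_{j,r}$ increases with $j$. Let the \emph{letter} $\omega_j$ consist of $\iota_j$ and the types of $e_{j,0},\dots,e_{j,t}$. There are at most $\Omega=(k+1)\tau^{k+1}=2^{O(\ell^2)}$ letters.

\emph{Shortening.} Assume $m\ge4$. For $J\subseteq\{0,\dots,m\}$, write $j^-$ for the predecessor of $j$ in $J$. Take a minimal $J$ that contains $0,1,m-1,m$ and satisfies
\[
\omega_{j^-}=\omega_{j-1}\quad\text{and}\quad\omega_{j^{--}}=\omega_{j-2}\qquad\text{for all }j\in J\text{ with }j\ge2 .
\]
If $i<j$ in $J\cap[1,m-2]$ had $\omega_i=\omega_j$ and $\omega_{i^-}=\omega_{j^-}$, we could remove $J\cap(i,j]$. Thus $|J|\le\Omega^2+4$.

Delete the layers $\Lambda_j$ with $j\notin J$. For $j\in J$ with $j\ge2$ and $e\in\Lambda_j$, replace each $e_{j-1,r}$ in $\ext(e)$ by $e_{j^-,r}$. If $e$ is a pair, also replace each component $e_{j-2,r}$ of $\rho(e)$ by $e_{j^{--},r}$. Do this on all paths.

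Each replacement preserves types and does not raise ranks, and roots are unaffected. This gives (i) and the condition on new components. By the structure of a path, no surviving element refers to a deleted one. The maps $\ext$ and $\rho$ stay injective for the same reason, since $j\mapsto j^-$ is injective.

It remains to check (ii). Let $e\in\Lambda_j$ with $j\in J$ and $j\ge2$. As $\iota_{j^-}=\iota_{j-1}$, the map $\ext$ relates $\Lambda_{j^-}$ to $\Lambda_{j^{--}}$ exactly as membership relates $\Lambda_{j-1}$ to $\Lambda_{j-2}$. So (ii) is inherited. Any other surviving $e\in E$ keeps $\ext(e)$ and $\rho(e)$. Its members lie in layers that are not plain, or in the layer $\Lambda_0$ or $\Lambda_m$ of some path. There $\ext$ is unchanged, because $m^-=m-1$. So (ii) persists.
\end{proof}

\subsubsection{The induced $\times$-graph}

\begin{mylemma}\label{le:necessity}
If $\Phi$ is satisfiable, then it is fulfilled by a $\times$-graph of size $2^{O(\ell^2)}$.
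\end{mylemma}

\begin{proof}
Take $C$, $\rho$, $\ext$ from Lemma~\ref{le:layers}. Let $U\supseteq C$ be a limit level of the von Neumann hierarchy. Partition $U\times U$ according to the types of the first and second components. On each class $\rho$ is a finite partial injection, so it extends to a permutation of that class. Inverting, we get a permutation $\pi$ of $U\times U$ that preserves the types of both components and satisfies $\pi(\rho(e))=e$ for all pairs $e\in C$.

Let $U'$ be the least set that contains the primes of $C$, and contains $\pi(a,b)$ whenever it contains $a$ and $b$. By induction on rank, $C\subseteq U'$. As $\pi$ is injective and its values are pairs, each element of $U'$ has a unique derivation, and hence a well-defined \emph{depth}.

Choose a representative in each $\sim$-class of $U'\setminus C$. If the class lies in the finite set $B$, choose one of greatest depth. For $u\in U'$, let $\bar u$ be $u$ if $u\in C$, and the representative of its class otherwise. The places are the sets $\bar u$, and
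\[
\delta(p,q)=\begin{cases}a_x&\text{if }\pi(p,q)=z_x\text{ for some }x\in V_2,\\[2pt] \overline{\pi(p,q)}&\text{otherwise.}\end{cases}
\]
This is well defined, because the patterns at $h$ and $h'$ agree. The sources are the primes of $C$; they are simple if they lie in $B$, and infinite otherwise. Discard the places without trees. What remains is an accessible $\times$-graph with at most $|C|+\tau$ places, and
\begin{equation}\label{eq:delta}
\delta(p,q)\text{ has the profile of a pair }(a,b)\text{ with }a\sim p\text{ and }b\sim q .
\end{equation}
We establish three facts about its trees.

\emph{(1) Every $c\in C$ other than the $z_x$ has a tree, and every $c\in C\cap B$ is rigid.} No new component is a $z_x$, and $\delta(\rho(c))=c$ for the pairs $c$ in question. So the first claim follows by induction on rank. If $c\in B$ is a pair, then its new components are in $B$, and $\rho(c)$ is its only preimage under $\delta$, since no $a_x$ lies in $B$. The second claim follows in the same way, with $c=[a,b]$ when $\rho(c)=(a,b)$.

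\emph{(2) Every place in $B$ has finitely many trees.} If $\delta(p,q)\in B$, then $\pi(p,q)\in B$, and hence $p,q\in B$. By the choice of representatives, $\delta(p,q)$ has greater depth than $p$ and $q$. The sources in $B$ are simple, so induction on depth applies.

\emph{(3) Each $e_x$ has infinitely many trees.} If $c\in C$ and $a_x\unlhd c\ne a_x$, then $a_x\unlhd c'$ for some new component $c'$ of $c$, because types record this property. So a chain of new components leads from $c$ down to $a_x$. Taking $c=e_x$, we see that it suffices to find infinitely many trees at $a_x$. For $x\in V_1$, the place $a_x$ is an infinite source. For $x\in V_2$, take $c=z_x$. Since $\delta(\rho(z_x))=a_x$, every tree at $a_x$ is a proper subtree of another tree at $a_x$.

\smallskip

Put $\FF(x)=\PP\cap Mx$ and $\nu(x)=Mx$. Use $E\cap C$, $O\cap C$, $\ext$, and the restriction of $\lambda$ as the remaining data. The required places are rigid by (1). We verify Definition~\ref{def:fulfil}.

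Conditions (a$_1$) and (a$_3$) are immediate. Condition (a$_2$) follows from \eqref{eq:delta} and the fact that sources are primes. By (2) and (3), $\#\FF(x)$ is finite exactly when $Mx$ is. By (1) and the choice of $R_1$, we have $\#\FF(x)\ge K$ if $|Mx|\ge K$; otherwise $\FF(x)=Mx$ consists of rigid places. This gives (a$_4$).

Condition (b$_1$) holds because $R_1$ meets every nonempty $Mx\setminus My$. If $Mx$ is short, it is a root in $E$, and $\ext(Mx)=Mx=\FF(x)$. Otherwise it is a prime outside $E$, and $\#\FF(x)\notin\{1,2\}$. So (b$_2$) holds.

Lemma~\ref{le:layers}(ii) gives (c$_1$), and gives (c$_2$) when $e\subseteq E$. If $e\not\subseteq E$, then by \eqref{eq:EO} some member of $e$ is in $O$, and hence so is some element of $\ext(e)$.

For (c$_3$), let $o\in O\cap C$ be a pair with $\rho(o)=(a,b)$. By Lemma~\ref{le:layers}(i), $\ext(e)\subseteq E\cup R_0$ for every $e$, and $\ext(e)=e\in T$ whenever $\ext(e)$ consists of roots. There are two cases.
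\begin{itemize}[label=--]
\item If $o$ is not a terminal, it has a component in $O\setminus R_0$. Then $a$ or $b$ lies in $O\setminus R_0$, and $\{a,b\}$ is as required.
\item If $o$ is a terminal, its components are roots, so $o=(a,b)$. As $o\notin T$, some $X\in\{\{a\},\{a,b\}\}$ is not in $T$. Hence $X$ is not a value of $\ext$. If $X\not\subseteq T$, then $X$ meets $R_0\setminus T\subseteq O$. If $X\subseteq T$, then $X\subseteq S$, so $\ext$ fixes the elements of $X$. Moreover $X$ is then a prime, since $X\notin T$, so it codes nothing. Either way $X$ is safe.
\end{itemize}

Condition (d$_1$) follows from the definition of $\lambda$, from \eqref{eq:delta}, and from Lemma~\ref{le:layers}(i). A cycle violating (d$_2$) would have to use $\ext$, and so would meet $C\cap B$. But both kinds of step stay within $C\cap B$ and lower the rank there.
\end{proof}

\subsection{Construction of a model}

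\begin{mylemma}\label{le:sufficiency}
If a $\times$-graph fulfills $\Phi$, then $\Phi$ has a model $M$. If moreover $\#\FF(x)$ is finite for every $x$, then $M$ can be chosen with $\rk Mx\le3|\PP|+n$ for every $x$.
\end{mylemma}

\begin{proof}
For trees $t$ and $u$, write $t\prec u$ in each of three cases: $t$ is an immediate subtree of $u$; or $u\in E$ and $t\in\ext(u)$; or $u=\nu(x)$ and $t\in L(\FF(x))$.

This relation is well founded. By (d$_1$), a descending chain has at most $n$ steps of the third kind. An infinite chain of steps of the first two kinds would contain one of the second kind. From then on it would stay among the rigid places, against (d$_2$).

Call a leaf \emph{explicit} if it is in $E$, \emph{named} if it is some $\nu(x)\notin E$, and \emph{anonymous} otherwise. Fix $m\in\{3,\dots,n+3\}$ different from every $\#\FF(x)$. Number the anonymous leaves $0,1,\dots$, starting with those at simple sources. By recursion on $\prec$, define
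\begin{align*}
\val([t,u])&=(\val(t),\val(u)),\\
\val(e)&=\val[\ext(e)]&&\text{for an explicit leaf }e,\\
\val(\nu(x))&=\val[L(\FF(x))]&&\text{for a named leaf }\nu(x),\\
\val(t)&=\{0,\dots,m-2\}\cup\{m-1+i\}&&\text{for the $i$-th anonymous leaf }t.
\end{align*}
The third clause is unambiguous by (b$_1$). By (c$_1$) and induction on $\prec$, the equality $\val(e)=\val[\ext(e)]$ holds for \emph{all} $e\in E$. By (b$_2$), the assignment $Mx=\val(\nu(x))$ therefore satisfies
\begin{equation}\label{eq:M}
Mx=\val[L(\FF(x))]\qquad\text{for all }x\in V .
\end{equation}

We prove the following two statements together, by induction on the ordinal $\alpha$.
\begin{enumerate}[itemsep=0pt]
\item[(I)] Distinct trees cannot have the same value of rank $\alpha$.
\item[(II)] If $o\in O$ has a value of rank $\alpha$, this value is not of the form $\{\val(t),\val(u)\}$.
\end{enumerate}
Assume both below $\alpha$. Then a named leaf $\nu(x)$ with a value of rank at most $\alpha$ has a value of cardinality $\#\FF(x)$. So among the leaves with values of rank at most $\alpha$, exactly the explicit ones have short values. We also have:
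\begin{quote}
$(*)$ If $X$ is a safe set of rigid places and $\rk\val[X]\le\alpha$, then $\val[X]$ is not the value of a compound tree.
\end{quote}
Indeed, suppose that $\val[X]=(\val(t),\val(u))$. Each element of $X$ has value $\{\val(t)\}$ or $\{\val(t),\val(u)\}$. By (II), $X$ misses $O$, and so $X\subseteq E$. By (I), $X=\{s,v\}$ with $\ext(s)=\{t\}$ and $\ext(v)=\{t,u\}$. Thus $X$ codes $(t,u)$, contrary to safety.

To prove (I), take two trees with the same value of rank $\alpha$. If the value is short, each tree is compound or an explicit leaf. Two compound trees coincide by induction. Two explicit leaves coincide by induction and the injectivity of $\ext$. The mixed case is excluded by (c$_2$) and $(*)$. If the value is not short, both trees are named or anonymous leaves. Two anonymous leaves coincide by construction, and the mixed case is excluded by the choice of $m$. For two named leaves $\nu(x)$ and $\nu(y)$, induction gives $L(\FF(x))=L(\FF(y))$. Accessibility and (b$_1$) then give $\nu(x)=\nu(y)$.

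To prove (II), note that a leaf in $O$ is not explicit, so its value is not short. Let $o=[a,b]$, and take $X\in\{\{a\},\{a,b\}\}$ as in (c$_3$). Then $\val[X]\in\val(o)$. If (II) failed for $o$, the short set $\val[X]$ would be the value of a tree $e$. By $(*)$, $e$ is a leaf, and hence explicit. By (I), $\ext(e)=X$, contrary to (c$_3$).

So $\val$ is injective. With \eqref{eq:M}, conditions (a$_1$), (a$_3$), and (a$_4$) show that $M$ satisfies the corresponding conjuncts. For a conjunct $x=y\times z$, condition (a$_2$) gives
\[
L(\FF(x))=\{[t,u]\mid t\in L(\FF(y)),\ u\in L(\FF(z))\},
\]
whence $Mx=My\times Mz$. Thus $M$ is a model of $\Phi$.

Suppose finally that every $\#\FF(x)$ is finite. Then every place met by a $\prec$-descending chain from $\nu(x)$ has finitely many trees. No place occurs twice on such a chain. Between two occurrences, a step of the third kind would violate (d$_1$), and one of the second kind would violate (d$_2$). Steps of the first kind alone could be iterated to give infinitely many trees at that place.

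So the chain has fewer than $|\PP|$ steps, and each step accounts for at most two units of rank. The anonymous leaves involved lie at simple sources, so their values have rank at most $n+2+|\PP|$. The bound follows.
\end{proof}

\subsection{The decision procedure}

Lemmas~\ref{le:necessity} and~\ref{le:sufficiency} give the following characterization.

\begin{mytheorem}\label{th:char}
A normalized conjunction of length $\ell$ is satisfiable if and only if it is fulfilled by a $\times$-graph of size $2^{O(\ell^2)}$.
\end{mytheorem}

The decision procedure normalizes its input, guesses such a graph with the data of Definition~\ref{def:fulfil}, and checks the conditions. The check takes time polynomial in $|\PP|+\ell$. Accessibility is a least fixed point computation. In an accessible graph, draw arcs from $p$ and from $q$ to $\delta(p,q)$. A place has infinitely many trees exactly when it is reachable from a cycle or from an infinite source. For the other places, the numbers of trees, truncated at $K$, are computed in topological order. The remaining conditions are then checked by inspection.

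For the lower bound we use \cite[Theorem~1.1]{CU26}: \emph{for each of \BSTC and \BSTU, ordinary, finite, and hereditarily finite satisfiability are \NEXP-complete.} We obtain:

\begin{mytheorem}\label{th:ordinary}
The satisfiability problems for \MLSC and \MLSCp are \NEXP-complete.
\end{mytheorem}

\section{The finite and the hereditarily finite satisfiability problems}\label{se:finite}

A conjunction $\Phi$ has a finite model exactly when $\Phi\wedge\bigwedge_{x\in V}\Fin(x)$ is satisfiable. In that case Lemma~\ref{le:necessity} provides a small fulfilling graph, in which every $\#\FF(x)$ is finite by (a$_4$). Lemma~\ref{le:sufficiency} turns it into a model of finite rank, that is, a hereditarily finite one. Together with the lower bound just quoted, this proves:

\begin{mytheorem}\label{th:finite}
A normalized conjunction of length $\ell$ with a finite model has a hereditarily finite model of rank $2^{O(\ell^2)}$. For each of \MLSC and \MLSCp, the finite and the hereditarily finite satisfiability problems coincide and are \NEXP-complete.
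\end{mytheorem}

\section{The unordered Cartesian product}\label{se:unordered}

\begin{mytheorem}\label{th:unordered}
Theorems~\ref{th:ordinary} and~\ref{th:finite} hold with $\otimes$ in place of $\times$.
\end{mytheorem}

\begin{proof}
The argument simplifies, since members and components now coincide. A \emph{pair} is a short set $\{a,b\}$, with components $a$ and $b$; a singleton has two equal components. A \emph{prime} is a set that is not short. In a graph, $\delta$ is symmetric and $[t,u]$ is identified with $[u,t]$.

In Definition~\ref{def:fulfil} take $E=O=\emptyset$, so that (c$_1$)--(c$_3$) and (d$_2$) are vacuous. In (a$_2$), replace the equality by the requirement that $\delta(p,q)\in\FF(x)$ if and only if $\{p,q\}\in\FF(y)\otimes\FF(z)$. Replace (b$_2$) by the following: if $\nu(x)=[a,b]$, then $\FF(x)=\{a,b\}$; if $\nu(x)$ is a source, then $\#\FF(x)\notin\{1,2\}$.

In Section~\ref{se:roots}, take $D$, $R_0$, $T$, $O$, $S$, $E$ to be empty. A wiring maps the pairs of $C$ injectively into $C\otimes C$, with $\rho(\{a,b\})=\{a',b'\}$ for some $a'\preccurlyeq a$ and $b'\preccurlyeq b$. The proof of Lemma~\ref{le:wiring} applies unchanged and already bounds $|C|$, so Lemma~\ref{le:layers} is not needed.

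In Lemma~\ref{le:necessity}, partition $U\otimes U$ according to the unordered pair of types of the components, and let $\pi$ permute each class. Facts (1)--(3) and conditions (a), (b$_1$), (d$_1$) follow as before. The members of a short $Mx$ are roots, so $\rho(Mx)=Mx$, which gives the new (b$_2$).

In Lemma~\ref{le:sufficiency}, put $\val([t,u])=\{\val(t),\val(u)\}$. Equation~\eqref{eq:M} holds by the new (b$_2$). In the induction for (I), compound trees have short values and leaves do not. So no mixed case arises for short values, and neither (II) nor $(*)$ is needed. The rest of that proof is the same.

Finally, in counting trees, a place $p$ with $m$ trees contributes $\binom{m+1}{2}$ trees to $\delta(p,p)$.
\end{proof}

\section{Undecidable extensions}\label{se:undec}

In \MLSC the members of a pair can be reached only from the finitely many sets named by variables, which is why Lemma~\ref{le:closure} suffices. Each of $\otimes$, $\Pow$, and $\bigcup$ constrains the members of all the pairs in a set at once. We show that this is enough to simulate a computation.

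\subsection{One-way automata}

Let $\Sigma$ be a finite alphabet containing three distinct symbols $0$, $1$, $\bot$, and let $f\colon\Sigma^2\to\Sigma$ satisfy $f(0,0)=0$. For $j\ge0$ and $i\in\mathbb Z$, define
\[
c_{0,0}=1,\qquad c_{0,i}=0\ \ (i\ne0),\qquad c_{j+1,i}=f(c_{j,i-1},c_{j,i}).
\]
Thus $c_{j,i}=0$ unless $0\le i\le j$. Let $J$ be the least $j$ such that some $c_{j,i}$ is $\bot$, with $J=\infty$ if there is none.

It is undecidable whether $J<\infty$, by the following standard argument. A Turing machine on a blank tape is a cellular automaton with a rule $g(\alpha,\beta,\gamma)$. Here $0$ is a blank cell, $1$ is the initial head cell, and $\bot$ is a halted head. Add symbols $\langle\alpha,\beta\rangle$, identifying $\langle0,0\rangle$ with $0$. Put $f(\alpha,\beta)=\langle\alpha,\beta\rangle$ and $f(\langle\alpha,\beta\rangle,\langle\beta,\gamma\rangle)=g(\alpha,\beta,\gamma)$, and define $f$ arbitrarily elsewhere. Then the sequence $(c_{2j,i})_i$ is the $j$-th configuration, shifted by $j$.

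\subsection{Subdividing a path}

Given four sets $p^0_0,\dots,p^0_3$, define the \textsc{rows} $p^j_0,\dots,p^j_{3\cdot2^j}$ by
\[
p^{j+1}_{2i}=\{p^j_i\},\qquad p^{j+1}_{2i+1}=\{p^j_i,p^j_{i+1}\}.
\]
The $p^j_i$ are the \emph{vertices} of row $j$, and the sets $\{p^j_i,p^j_{i+1}\}$ are its \emph{edges}. The construction rests on one observation:
\begin{equation}\label{eq:key}
\text{the edges of row $j+1$ are the pairs $(a,b)$ and $(b,a)$, for $\{a,b\}$ an edge of row $j$.}
\end{equation}

Each position has a \emph{kind}. Row $0$ consists of a left end, two cells, and a right end. Position $2i$ of row $j+1$ has the kind of position $i$ of row $j$. The last odd position of row $j+1$ is a new cell, and the other odd positions are fillers.

So row $j$ has $j+2$ cells, which we number $0,\dots,j+1$ from the left. We say that cell $i$ \emph{carries} $c_{j,i}$, that the left end carries $0$, and that a filler carries the same symbol as its left neighbour. Then the left neighbour of cell $i$ carries $c_{j,i-1}$, and a new cell carries $0$.

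We describe this by a formula with $\times$ and $\otimes$. It uses variables $N_r$, with $r$ taken modulo $3$, and the abbreviations $N=N_0\cup N_1\cup N_2$ and
\begin{align*}
\up(A)&=N'\cap\textstyle\bigcup_r\bigl((A\cap G\cap N_r)\otimes(A\cap G\cap N_r)\bigr),\\
\md(A,A')&=N'\cap\textstyle\bigcup_r\bigl((A\cap G\cap N_r)\otimes(A'\cap G\cap N_{r+1})\bigr),\\
A\Rightarrow_\pm A'&\quad\text{for}\quad W\cap\textstyle\bigcup_r\bigl((A\cap N_r)\times N_{r\pm1}\bigr)\subseteq N\times A' .
\end{align*}
The unions over $r$ are finite unions of three terms. Let $\Psi_f$ be the conjunction of the following constraints, where $\alpha,\beta$ range over $\Sigma$.
\begin{enumerate}[label=(U\arabic*),leftmargin=3.2em]
\item $\emptyset\ne I_i\subseteq N_i$ for $0\le i\le3$; \ $I_i\otimes I_{i+1}\subseteq W$ for $0\le i\le2$;\\
$I_0\subseteq\Lft$; \ $I_1\subseteq\Cel\cap X_1$; \ $I_2\subseteq\Cel\cap X_0$; \ $I_3\subseteq\Rgt$.
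\item $W\subseteq N'\otimes N'$; \ $(N\times N)\cap((N\otimes N)\otimes W)\subseteq W$;\\
$\up(N_r)\subseteq N_{2r}$; \ $\md(N_r,N_{r+1})\subseteq N_{2r+1}$.
\item $\up(Z)\subseteq Z$ for each $Z$ among $\Lft,\Rgt,\Cel,\Fil$;\\
$\md(N,\Rgt)\subseteq\Cel\cap X_0$; \ $\md(N,\Cel\cup\Fil)\subseteq\Fil$.
\item $\Lft\subseteq X_0$; \ $X_\alpha\Rightarrow_+X'_\alpha$; \ $X'_\alpha\cap\Fil\subseteq X_\alpha$; \ $\up(\Cel\cap X'_\alpha\cap X_\beta)\subseteq X_{f(\alpha,\beta)}$.
\item $\Lft\subseteq Y$; \ $(Y\cap X_\alpha)\Rightarrow_+Y$ for $\alpha\ne\bot$; \ $Y\cap\Rgt\subseteq G$; \ $G\Rightarrow_-G$.
\end{enumerate}

\begin{mylemma}\label{le:intended}
$\Psi_f$ has a model that is hereditarily finite if $J<\infty$, and in which $X_\bot$ is empty if $J=\infty$.
\end{mylemma}

\begin{proof}
Start from four distinct hereditarily finite sets $p^0_i$ of the same rank, none of them short. All vertices are then distinct, and the rank of a vertex determines its row. Put $I_i=\{p_i^0\}$. Let $G$ be the set of vertices of the rows $j<J$. Let $N'$ and $W$ be the sets of vertices and of edges of the rows $j\le J+1$. The other variables are sets of vertices of the rows $j\le J$:
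\begin{itemize}[label=--,itemsep=0pt]
\item $N_r$ contains those whose position is $r$ modulo $3$;
\item $\Lft$, $\Rgt$, $\Cel$, $\Fil$ contain those of the respective kinds;
\item $X_\alpha$ contains those that carry $\alpha$, and $X'_\alpha$ those whose left neighbour does;
\item $Y$ contains those with no $\bot$ carried strictly to their left in the row.
\end{itemize}
A short element of $N'$ is the singleton of a vertex, or an edge, and neighbours have different residues modulo $3$. So $\up(A)=\{\{a\}\mid a\in A\cap G\}$. Likewise $\md(A,A')$ consists of the edges with left endpoint in $A\cap G$ and right endpoint in $A'\cap G$.

The edges of row $0$ are primes. By \eqref{eq:key}, for $a,b\in N$ we therefore have $(a,b)\in W$ exactly when $a$ and $b$ are neighbours. So $A\Rightarrow_+A'$ says that the right neighbours of the vertices in $A\cap N$ are in $A'$, and $\Rightarrow_-$ says the same of left neighbours.

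Since $W$ contains only doubletons, the second inclusion in (U2) follows from \eqref{eq:key}. The right end of row $j\le J$ is in $Y$ exactly when $j<J$. The remaining constraints restate the definitions of the rows, the kinds, and the symbols carried.
\end{proof}

\begin{mylemma}\label{le:forced}
In every model of $\Psi_f$, the set $X_\bot$ is nonempty if $J<\infty$, and $N$ is infinite if $J=\infty$.
\end{mylemma}

\begin{proof}
Pick $p^0_i\in I_i$ and form the rows. We do not need the vertices to be distinct. We show by induction on $j\le J$ that:
\begin{itemize}[label=--,itemsep=0pt]
\item the edges of row $j$ are in $W$;
\item each vertex of row $j$ is in the set $N_r$ and in the kind variable given by its position;
\item cell $i$ of row $j$ is in $X_{c_{j,i}}$.
\end{itemize}
For $j=0$ this is (U1). Assume it for some $j<J$.

By (U2), $(a,b)$ and $(b,a)$ are in $W$ for all neighbours $a,b$ in row $j$. So the edges of row $j+1$ are in $W$, and its vertices are in $\bigcup W\subseteq N'$. It also follows that the constraints $\Rightarrow_\pm$ pass from each vertex of row $j$ to its right or left neighbour.

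Going from left to right, (U4) puts each vertex of row $j$ that carries $\alpha$ in $X_\alpha$, and its right neighbour in $X'_\alpha$. No vertex of the row carries $\bot$, so (U5) puts the whole row in $Y$. Going from right to left, (U5) then puts the whole row in $G$. The constraints on $\up$ and $\md$ now give the claim for $j+1$.

If $J<\infty$, some cell of row $J$ is in $X_\bot$. If $J=\infty$, then $N$ contains all the iterated singletons $p^j_0$, which have distinct ranks.
\end{proof}

\begin{mytheorem}\label{th:undec}
For the extension of \BSTC with any one of $\otimes$, $\Pow$, and $\bigcup$, the ordinary, the finite, and the hereditarily finite satisfiability problems are undecidable.
\end{mytheorem}

\begin{proof}
By Lemmas~\ref{le:intended} and~\ref{le:forced}, $\Psi_f$ is (hereditarily) finitely satisfiable exactly when $J<\infty$, and $\Psi_f\wedge X_\bot=\emptyset$ is satisfiable exactly when $J=\infty$. This settles the case of $\otimes$.

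For the other two operators, replace $W\subseteq N'\otimes N'$ by its consequence $\bigcup W\subseteq N'$, which is all that Lemma~\ref{le:forced} used. Every other occurrence of $\otimes$ is on the left of an inclusion, within a term built from monotone operators. Working from the inside out, replace each term $A\otimes A'$ by $Z\cap Z'$, where $Z$ and $Z'$ are fresh variables subject to
\[
\textstyle\bigcup(A\times A')\subseteq Z,\qquad\bigcup(A'\times A)\subseteq Z'.
\]
For all sets $A$ and $A'$ we have $A\otimes A'=\bigcup(A\times A')\cap\bigcup(A'\times A)$. So the new constraints force $A\otimes A'\subseteq Z\cap Z'$, and the least choices of $Z$ and $Z'$ give equality. Both lemmas therefore hold for the new formula. It uses $\bigcup$ only in inclusions $\bigcup s\subseteq t$, and these are equivalent to $s\subseteq\Pow(t)$.
\end{proof}

\section{Concluding remarks}\label{se:concl}

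Membership, singletons, finiteness, and constant cardinality bounds can all be added to either product without leaving \NEXP. On the other hand, although the power set \cite{COU02} and the ordered product each give a decidable extension of \MLS, their combination is undecidable.

Theorem~\ref{th:undec} depends on the Kuratowski encoding, through \eqref{eq:key}. It says nothing about a primitive pairing function, nor about $\otimes$ combined with $\Pow$ or $\bigcup$ in the absence of $\times$. We have not studied the extension of \MLSC with domain and range operators. Nor do we know whether the size $2^{O(\ell^2)}$ in Theorem~\ref{th:char} can be lowered to $2^{O(\ell)}$; the quadratic exponent arises only in Lemma~\ref{le:layers}.

{\small
\begin{thebibliography}{MFR+25}

\bibitem[CCP90]{CCP90} D.~Cantone, V.~Cutello, and A.~Policriti. Set-theoretic reductions of Hilbert's tenth problem. In \emph{Proc.\ CSL '89}, LNCS 440, pages 65--75, 1990.

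\bibitem[COP20]{COP20} D.~Cantone, E.G.~Omodeo, and M.~Panettiere. From Hilbert's 10th problem to slim, undecidable fragments of set theory. In \emph{Proc.\ ICTCS 2020}, CEUR Workshop Proceedings 2756, pages 47--60, 2020.

\bibitem[COU02]{COU02} D.~Cantone, E.G.~Omodeo, and P.~Ursino. Formative processes with applications to the decision problem in set theory: I.~Powerset and singleton operators. \emph{Information and Computation}, 172(2):165--201, 2002.

\bibitem[CP94]{CP94} W.~Charatonik and L.~Pacholski. Negative set constraints with equality. In \emph{Proc.\ LICS 1994}. IEEE, 1994.

\bibitem[CU14]{CU14} D.~Cantone and P.~Ursino. Formative processes with applications to the decision problem in set theory: II.~Powerset and singleton operators, finiteness predicate. \emph{Information and Computation}, 237:215--242, 2014.

\bibitem[CU17]{CU17} D.~Cantone and P.~Ursino. Two dichotomy theorems. arXiv:1703.04648, 2017.

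\bibitem[CU24]{CU24} D.~Cantone and P.~Ursino. Decidability of the satisfiability problem for Boolean set theory with the unordered Cartesian product operator. \emph{ACM Transactions on Computational Logic}, 25, 2024. Preprint version: arXiv, June 2021.

\bibitem[CU26]{CU26} D.~Cantone and P.~Ursino. Cartesian products in Boolean set theory: NEXPTIME-completeness of satisfiability. arXiv:2611.38720, 2026.

\bibitem[FOS80]{FOS80} A.~Ferro, E.G.~Omodeo, and J.T.~Schwartz. Decision procedures for elementary sublanguages of set theory. I: Multilevel syllogistic and some extensions. \emph{Comm.\ Pure Appl.\ Math.}, 33:599--608, 1980.

\bibitem[MFR+25]{MFR25} M.~Mohamed, N.~Feng, A.~Reynolds, C.~Tinelli, C.~Barrett, and M.~Chechik. Solving set constraints with comprehensions and bounded quantifiers. arXiv:2508.08496, 2025.

\bibitem[Pre19]{Pre19} \emph{A tenth Hilbert problem-like result: the decidability of MLS with unordered Cartesian product}. Preprint, arXiv:1902.10511, 2019.

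\bibitem[Rob78]{Rob78} R.M.~Robinson. Undecidable tiling problems in the hyperbolic plane. \emph{Inventiones Mathematicae}, 44:259--264, 1978.

\bibitem[Ste94]{Ste94} K.~Stef\'ansson. Systems of set constraints with negative constraints are NEXPTIME-complete. In \emph{Proc.\ LICS 1994}, pages 137--141. IEEE, 1994.

\end{thebibliography}
}
\end{document}
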